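\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\El}{\varepsilon_L}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\ps}{\,\underline{\#}\,}
\newcommand{\act}{\rightharpoonup}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Weak Hopf Algebras as Partial Smash Products]{Weak Hopf Algebras as Partial Smash Products: Globalization by Ordinary Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cosemisimple weak Hopf algebra $W$, over an algebraically closed field of characteristic zero, is the partial smash product of its base algebra by an ordinary cosemisimple Hopf algebra $H$. The same $H$ acts partially on every (partial or global) $W$-module algebra, and the two smash products are isomorphic. Consequently, each smash product of a $W$-module algebra by $W$ is related by a surjective Morita context to a global smash product by $H$. As an application, every fusion category, integral or not, is a full subcategory, closed under tensor products, of the category of partial representations of a Hopf algebra. An example shows that cosemisimplicity cannot be dropped.
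\end{abstract}

\maketitle

\section{Introduction}

The algebraic theory of partial group actions \cite{DE} was carried over to Hopf algebras by S. Caenepeel and K. Janssen \cite{CJ}. M. Alves and E. Batista \cite{AB} then showed that every partial Hopf action is a restriction of a global one. Weak Hopf algebras \cite{BNS} enlarge the class of Hopf algebras in a different direction, in the way groupoids enlarge the class of groups. The two generalizations were combined by F. Castro, A. Paques, G. Quadros and A. Sant'Ana \cite{CPQS}, who constructed smash products, globalizations and a Morita context for partial actions of weak Hopf algebras.

It has long been noticed that partial structures give rise to weak ones. M. Dokuchaev, R. Exel and P. Piccione \cite{DEP} proved that the partial representations of a finite group are the modules over a groupoid algebra. M. Alves, E. Batista and J. Vercruysse \cite{ABV} proved that those of a Hopf algebra $H$ are the modules over a Hopf algebroid $H_{par}$, and they stressed the analogy with weak Hopf algebras. Further results in this direction are in \cite{BV,CQT,ABM}.

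The opposite question is which weak Hopf algebras come from partial actions of ordinary ones. The only general answer known to us concerns groupoids: a groupoid with finitely many objects comes from a partial action of its universal group on the set of objects (see \cite{Hig} for the universal group). One might expect little more to be true. Every fusion category is the representation category of a weak Hopf algebra \cite{Hay}, whereas those that come from Hopf algebras have integer dimensions. So examples like the Fibonacci and Haagerup categories seem to be out of reach.

Our main purpose is to show that they are not. For every cosemisimple weak Hopf algebra $W$ we construct a cosemisimple Hopf algebra $H$ and a linear map $\pi\colon H\to W$. Through $\pi$, each partial or global $W$-module algebra $A$ becomes a partial $H$-module algebra, and
$$A\ps H\simeq A\ps W,\qquad\text{in particular}\qquad W\simeq W_L\ps H$$
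(see Theorem \ref{main}). Hence, in the cosemisimple case, the actions studied in \cite{CPQS} are already partial actions of ordinary Hopf algebras, with the same smash products. This case includes all groupoid algebras with finitely many objects and all finite dimensional semisimple weak Hopf algebras. The statement fails without cosemisimplicity (see Example \ref{sharp}).

As applications, we relate every smash product by $W$ to a global smash product by $H$ through a surjective Morita context, and we realize every fusion category by partial representations of a Hopf algebra (see Section \ref{morita}).

The construction imitates the one for groupoids, where one freely adjoins a connected groupoid without isotropy and takes an isotropy group of the result. We isolate an element, called a base point, whose presence makes a bialgebroid a matrix algebra over an ordinary bialgebra (see Section \ref{base}). We then adjoin such an element freely to $W$ (see Section \ref{glob}). The tools are P. Schauenburg's description of bialgebroids by their modules \cite{Sch1,Sch2,Sch3}, coproducts of rings \cite{Ber}, and the quantum automorphism groups of S. Wang and T. Banica \cite{Wang,Ban}. Producing a quantum group from a category of bimodules also appears, in an operator algebraic setting, in work of L. Rollier \cite{Rol}.

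In all that follows, $\Bbbk$ is an algebraically closed field of characteristic zero, $\otimes$ stands for $\otimes_\Bbbk$, and modules are left modules. Algebras have a unit, with the exception of $A\#W$, $A\#H$ and globalizations. We write $x_1\otimes x_2$ for the comultiplication of a weak Hopf algebra or bialgebroid, and $h_{[1]}\otimes h_{[2]}$ for that of an ordinary bialgebra.

\section{Weak Hopf algebras and partial actions}

\subsection{Weak Hopf algebras}

Let $W$ be a weak Hopf algebra, of any dimension, with antipode $S$. We use the notation $\El$, $W_L$, $W_R$ and the identities of \cite[Section 2]{CPQS}. The base algebra $R=W_L$ is finite dimensional and separable. Let $s\colon R\to W$ be the inclusion and let $t\colon R\to W_R$ be the inverse of $S|_{W_R}$.

We shall regard $W$ as a bialgebroid. Consider an algebra $\B$ with a homomorphism $s\colon R\to\B$ and an antihomomorphism $t\colon R\to\B$ whose images commute. Each $\B$-module is an $R$-bimodule via $rvr'=s(r)t(r')v$. By \cite[Theorem 5.1]{Sch1}, an \emph{$R$-bialgebroid} structure on $\B$ is the same as a lifting of the monoidal structure $(\otimes_R,R)$ of $R$-bimodules to $\B$-modules. The comultiplication is $\Delta(x)=x(1\otimes 1)\in\B\otimes_R\B$, where $t(r)x\otimes y=x\otimes s(r)y$, and $x(v\otimes v')=x_1v\otimes x_2v'$. One has
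\begin{equation}\label{lin}
\Delta\big(s(a)t(b)\,x\,s(c)t(d)\big)=s(a)x_1s(c)\otimes t(b)x_2t(d).
\end{equation}

The bialgebroid $\B$ is called \emph{Hopf} if, for every $\B$-module $V$, the map
$$\beta_V\colon\B\otimes_{R^{\op}}V\to\B\otimes_RV,\qquad x\otimes v\mapsto x_1\otimes x_2v,$$
is bijective, where $xt(r)\otimes v=x\otimes t(r)v$ in the domain. By \cite[Theorem 3.5]{Sch2}, this holds if and only if the forgetful functor to $R$-bimodules preserves the inner homs $\Hom_{R^{\op}}(V,V')$. By \cite{Sch3}, $W$ is a Hopf $R$-bialgebroid. Here $W\otimes_RW$ is identified with $\Delta(1)(W\otimes W)$, and the unit module is $R$ with $w\triangleright r=\El(wr)$.

Put $E=s(R)t(R)$. This is both a subalgebra and a subcoalgebra of $W$. Its structure is known \cite{Nik}, and we include a short proof.

\begin{lema}\label{E}
There is a decomposition of algebras $R=R_1\times\dots\times R_n$ such that $a\otimes b\mapsto s(a)t(b)$ induces an isomorphism $\prod_jR_j\otimes R_j^{\op}\simeq E$. If $W_L\cap W_R=\Bbbk$, then $n=1$.
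\end{lema}

\begin{proof}
For primitive central idempotents $p,q$ of $R$, write $p\sim q$ if $s(p)t(q)\neq0$, that is, if $pVq\ne0$ for some $W$-module $V$. The modules $R$, $\Hom_{R^{\op}}(V,R)$ and $V\otimes_RV'$ show that $\sim$ is reflexive, symmetric and transitive. Let $z_j$ be the sums of the equivalence classes and put $R_j=Rz_j$. The kernel of $R\otimes R^{\op}\to E$ is the sum of the simple ideals $pR\otimes (qR)^{\op}$ with $p\not\sim q$, which gives the isomorphism. Finally, $s(z_j)=s(z_j)t(z_j)=t(z_j)$ lies in $W_L\cap W_R$.
\end{proof}

We say that $W$ is \emph{cosemisimple} if it is so as a coalgebra.

\begin{lema}\label{Wprime}
If $W$ is cosemisimple, then $W=E\oplus W'$, where $W'$ is a subcoalgebra and an $E$-subbimodule.
\end{lema}

\begin{proof}
Take for $W'$ the subcoalgebra complementary to $E$. For $z\in W_L$ we have $zw=\varepsilon(zw_1)w_2$ and $wz=\varepsilon(w_1z)w_2$. For $z\in W_R$ we have $zw=w_1\varepsilon(zw_2)$ and $wz=w_1\varepsilon(w_2z)$. So every subcoalgebra is an $E$-subbimodule.
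\end{proof}

\subsection{Partial actions}

\begin{dfn}\cite{CPQS}\label{pa}
A \emph{partial action} of $W$ on an algebra $A$ is a linear map $w\otimes a\mapsto w\cdot a$ such that, for all $w,w'\in W$ and $a,b\in A$,
\begin{itemize}
\item[(i)] $1\cdot a=a$,
\item[(ii)] $w\cdot ab=(w_1\cdot a)(w_2\cdot b)$,
\item[(iii)] $w\cdot(w'\cdot a)=(w_1\cdot 1)(w_2w'\cdot a)$.
\end{itemize}
It is \emph{symmetric} if, moreover,
\begin{itemize}
\item[(iv)] $w\cdot(w'\cdot a)=(w_1w'\cdot a)(w_2\cdot 1)$.
\end{itemize}
\end{dfn}

Global actions are symmetric partial actions. A partial $W$-module algebra $A$ is a right $R$-module via $a\triangleleft r=t(r)\cdot a=a(t(r)\cdot1)$. The space $A\#W=A\otimes_RW$ has the associative product
$$(a\#w)(b\#w')=a(w_1\cdot b)\#w_2w'.$$
The \emph{partial smash product} is $A\ps W=(A\#W)(1\#1)$, and it equals $A\#W$ when the action is global \cite[Section 6]{CPQS}. We write $a\ps w=(a\#w)(1\#1)$. These definitions apply in particular to an ordinary Hopf algebra $H$, for which $A\#H=A\otimes H$.

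\begin{lema}\label{bal}
Let $A$ be a partial $W$-module algebra, $a,b\in A$, and $X$ a left $R$-module. Then the following maps are well defined:
\begin{align*}
W\otimes_RW&\to A, & w\otimes w'&\mapsto(w\cdot a)(w'\cdot b),\\
W\otimes_RX&\to A\otimes_RX, & w\otimes x&\mapsto a(w\cdot b)\otimes x.
\end{align*}
\end{lema}

\begin{proof}
By \cite[Lemmas 2.16 and 2.17]{CPQS}, we have $(w\cdot a)(w'\cdot b)=(1_1w\cdot a)(1_2w'\cdot b)$ and $t(r)w\cdot b=(w\cdot b)\triangleleft r$.
\end{proof}

\section{Base Points}\label{base}

Let $\psi(r)$ be the trace of the left multiplication by $r$ on $R$. The form $\psi(rr')$ is symmetric and nondegenerate. Fix bases $\{e_i\}$ and $\{f_i\}$ of $R$ with $\psi(e_if_j)=\delta_{ij}$. The tensor $\sum_ie_i\otimes f_i$ is symmetric.

\begin{dfn}
A \emph{base point} of an $R$-bialgebroid $\B$ is an element $\sigma\in\B$ such that, for all $r\in R$:
\begin{itemize}
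\item[(i)] $\sigma s(r)\sigma=\psi(r)\sigma=\sigma t(r)\sigma$,
\item[(ii)] $\sum_is(e_i)\sigma s(f_i)=1=\sum_it(e_i)\sigma t(f_i)$,
\item[(iii)] $\sigma$ acts on the unit module $R$ by $r\mapsto\psi(r)1$,
\item[(iv)] for all $\B$-modules $V,V'$ and all $y\in V$, $v'\in\sigma V'$, we have in $V\otimes_RV'$
\begin{equation}\label{left}
\sigma(y\otimes v')=\sigma y\otimes v'.
\end{equation}
\end{itemize}
\end{dfn}

\begin{lema}\label{free}
Let $\sigma$ be a base point of $\B$, and let $V,V'$ be $\B$-modules.
\begin{itemize}
\item[(i)] The maps $R\otimes\sigma V\to V$ given by $r\otimes v\mapsto s(r)v$ and by $r\otimes v\mapsto t(r)v$ are bijective.
\item[(ii)] The natural map $\sigma V\otimes\sigma V'\to V\otimes_RV'$ is injective, with image $\sigma(V\otimes_RV')$.
\item[(iii)] For all $v\in\sigma V$ and $y'\in V'$,
\begin{equation}\label{right}
\sigma(v\otimes y')=v\otimes\sigma y'.
\end{equation}
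\end{itemize}
\end{lema}

\begin{proof}
(i) The inverses are $y\mapsto\sum_ie_i\otimes\sigma s(f_i)y$ and $y\mapsto\sum_ie_i\otimes\sigma t(f_i)y$.

(ii) By (i) we have $V\otimes_RV'\simeq V\otimes\sigma V'$. By \eqref{left}, $\sigma$ acts on this space through the first factor.

(iii) We may assume that $y'=s(r)v'$ with $v'\in\sigma V'$. Then
$$\sigma(v\otimes y')=\sigma(t(r)v\otimes v')\overset{\eqref{left}}{=}\sigma t(r)v\otimes v'=\psi(r)\,v\otimes v'=v\otimes\sigma y'.\qedhere$$
\end{proof}

The elements $s(e_i)\sigma s(f_j)$ form a complete system of matrix units of $\B$. They span a subalgebra $M\simeq\End(R)$, which is generated by $s(R)$ and by the rank one element $\sigma$. Let $H$ be the centralizer of $M$ in $\B$. Then $\B\simeq M\otimes H$ as algebras, and $V\mapsto\sigma V$ is an equivalence from $\B$-modules to $H$-modules. Moreover, $h\mapsto h\sigma$ is a bijection $H\to\sigma\B\sigma$. By Lemma \ref{free}(i), applied to $V=\B\sigma$,
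\begin{equation}\label{Bsigma}
R\otimes H\to\B\sigma,\qquad r\otimes h\mapsto s(r)h\sigma,\qquad\text{is bijective.}
\end{equation}

\begin{prop}\label{hopf}
The algebra $H$ is a bialgebra, with
\begin{equation}\label{coH}
h(v\otimes v')=h_{[1]}v\otimes h_{[2]}v'\qquad\text{for all } v\in\sigma V,\ v'\in\sigma V'.
\end{equation}
It is a Hopf algebra if and only if the bialgebroid $\B$ is Hopf.
\end{prop}

\begin{proof}
By Lemma \ref{free}(ii) and the equality $\sigma R=\Bbbk1$, the functor $V\mapsto\sigma V$ to vector spaces is strong monoidal. So $H$-modules form a monoidal category under $\otimes_\Bbbk$, which is the first assertion.

By Lemma \ref{free}(i), the domain of $\beta_V$ is $\B\otimes\sigma V$, and there $\beta_V(x\otimes v)=x(1\otimes v)$. This map is left $\B$-linear. By \eqref{lin} and \eqref{left}, it commutes with the right multiplications of the first factor by $s(r)$ and by $\sigma$. It is therefore a map of $M$-bimodules. Since $M$ is a matrix algebra, $\beta_V$ is bijective if and only if it restricts to a bijection between the subspaces obtained by multiplying by $\sigma$ on both sides. This restriction is
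$$H\sigma\otimes\sigma V\to H\sigma\otimes\sigma V,\qquad h\sigma\otimes v\mapsto h_{[1]}\sigma\otimes h_{[2]}v.$$
It is bijective for every $V$ exactly when $H$ has an antipode.
\end{proof}

Our next task is to embed $E$ in a bialgebroid with a base point. Recall the decomposition $R=\prod_jR_j$ of Lemma \ref{E}, and let $z_j$ be the unit of $R_j$.

\begin{lema}\label{wang}
There are a cosemisimple Hopf algebra $K$, whose normalized integral $\phi$ is a trace, and a right $K$-comodule algebra structure $r\mapsto r_{(0)}\otimes r_{(1)}$ on $R^{\op}$, such that each $R_j$ is a subcomodule and
$$\psi(r_{(0)})r_{(1)}=\psi(r)1,\qquad r_{(0)}\phi(r_{(1)})=\frac{\psi(r)}{\psi(z_j)}\,z_j\qquad(r\in R_j).$$
\end{lema}

\begin{proof}
Let $K_j$ be the Hopf algebra of the quantum automorphism group of $R_j^{\op}$ with its regular trace \cite{Wang,Ban}. It is generated by the coefficients of a coaction on $R_j^{\op}$, subject to the conditions that the coaction be unital, multiplicative, and orthogonal for the trace form. Since $R_j$ is a product of matrix algebras, these relations are defined over $\mathbb Q$.

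Over $\mathbb C$, $K_j$ is the Hopf algebra of a compact quantum group of Kac type. So it is cosemisimple and its Haar integral is a trace. The coinvariants of the coaction are the scalars. For $\dim R_j\ge4$ this is part of the description of the corepresentations in \cite{Ban}, and for $\dim R_j\le3$ the quantum group is the symmetric group.

These properties are unaffected by extension of scalars, so they hold over $\mathbb Q$ and over $\Bbbk$. Take $K=\bigotimes_jK_j$. For $r\in R_j$, the element $r_{(0)}\phi(r_{(1)})$ is a coinvariant of $R_j$ on which $\psi$ takes the value $\psi(r)$. This gives the last formula.
\end{proof}

Put $\K=\End(R)\otimes K$. Its modules are the spaces $R\otimes U$, where $U$ is a $K$-module. Define $s(r),t(r),\sigma\in\K$ by
$$s(r)(x\otimes u)=rx\otimes u,\qquad t(r)(x\otimes u)=xr_{(0)}\otimes r_{(1)}u,\qquad\sigma(x\otimes u)=\psi(x)1\otimes u.$$
Then $s$ is a homomorphism, $t$ is an antihomomorphism, and their images commute.

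\begin{prop}\label{K1}
$\K$ is a Hopf $R$-bialgebroid with base point $\sigma$. The bialgebra given by Proposition \ref{hopf} is $K$.
\end{prop}

\begin{proof}
The formula $(x\otimes u)\otimes(1\otimes u')\mapsto x\otimes u\otimes u'$ defines a bijection
$$(R\otimes U)\otimes_R(R\otimes U')\to R\otimes(U\otimes U').$$
It is left $R$-linear. It is also right $R$-linear, because the right action of $r$ sends $(x\otimes u)\otimes(1\otimes u')$ to
$$(x\otimes u)\otimes(r_{(0)}\otimes r_{(1)}u')=(xr_{(0)}\otimes r_{(1)}u)\otimes(1\otimes r_{(2)}u').$$
These bijections are associative and unital. So the tensor product of $K$-modules makes $\K$ an $R$-bialgebroid.

For $V=R\otimes U$ we have $\sigma V=1\otimes U$. Conditions (iii) and (iv) for a base point are then clear, as are the halves of (i) and (ii) that involve $s$. The other half of (i) follows from $\psi(r_{(0)})r_{(1)}=\psi(r)1$. It implies that $\sum_it(e_i)\sigma t(f_i)$ acts as the identity on $t(R)\sigma V$. This subspace is all of $V$, since $r\otimes u=t(r_{(0)})(1\otimes S(r_{(1)})u)$. Hence (ii) holds.

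The centralizer of $M=\End(R)$ is $K$, with its own comultiplication. So $\K$ is Hopf by Proposition \ref{hopf}.
\end{proof}

Consider the trace $\tau=\Tr\otimes\phi$ on $\K$. Define $\lambda_s,\lambda_t\colon\K\to R$ by
$$\tau(xs(a))=\psi(\lambda_s(x)a),\qquad\tau(xt(a))=\psi(\lambda_t(x)a)\qquad(a\in R).$$
Since $\tau$ and $\psi$ are traces,
$$\lambda_s(s(a)xs(b))=a\lambda_s(x)b,\qquad\lambda_t(t(a)xt(b))=b\lambda_t(x)a.$$

\begin{lema}\label{inv}
For all $x\in\K$,
$$t(\lambda_s(x_2))\,x_1=s(\lambda_s(x))\qquad\text{and}\qquad s(\lambda_t(x_1))\,x_2=t(\lambda_t(x)).$$
\end{lema}

\begin{proof}
By \eqref{lin}, both sides of the first identity are $s(R)$-bimodule maps in $x$, and both sides of the second are $t(R)$-bimodule maps. By condition (ii) for a base point, $\sigma\K\sigma=K\sigma$ generates $\K$ as a bimodule in either sense. So we may take $x=c\sigma$ with $c\in K$.

We have $\tau(c\sigma s(a))=\phi(c)\psi(a)$ and $\tau(c\sigma t(a))=\psi(a_{(0)})\phi(ca_{(1)})=\phi(c)\psi(a)$. Thus $\lambda_s(c\sigma)=\lambda_t(c\sigma)=\phi(c)1$. In $\K\otimes_R\K$ we have $1\otimes1=\sum_it(e_i)\otimes\sigma s(f_i)$. So, by \eqref{left} and \eqref{coH},
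$$\Delta(c\sigma)=\sum_ic_{[1]}\sigma t(e_i)\otimes c_{[2]}\sigma s(f_i).$$
Since $\phi$ is a two-sided integral, the left hand sides of the two identities are
$$\phi(c)\sum_it(f_i)\sigma t(e_i)\qquad\text{and}\qquad\phi(c)\sum_is(e_i)\sigma s(f_i).$$
Both are equal to $\phi(c)1$.
\end{proof}

\begin{prop}\label{K2}
The map $s(a)t(b)\mapsto s(a)t(b)$ identifies $E$ with a subalgebra of $\K$. Moreover, $\K=E\oplus\K'$, where $\K'$ is an $E$-subbimodule such that
$$\Delta(\K')\subseteq\K'\otimes_R\K'\qquad\text{and}\qquad\sigma-1\in\K'.$$
\end{prop}

\begin{proof}
Let $a\in R_i$ and $b\in R_j$. If $i\ne j$, then $s(a)t(b)=0$ in $\K$. If $i=j$, Lemma \ref{wang} gives
\begin{equation}\label{tau}
\tau(s(a)t(b))=\frac{\psi(a)\psi(b)}{\psi(z_j)}=\tau(\sigma s(a)t(b)).
\end{equation}
So $\tau$ induces a nondegenerate trace on $\prod_jR_j\otimes R_j^{\op}$, and this algebra, which is $E$ by Lemma \ref{E}, embeds in $\K$. Put $\K'=\{x\in\K\mid\tau(xE)=0\}$. Then $\K=E\oplus\K'$ as $E$-bimodules, and $\sigma-1\in\K'$ by \eqref{tau}.

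Let $x\in\K'$ and $y=t(b)s(a)$. By \eqref{lin} and Lemma \ref{inv},
$$t(\lambda_s(x_2y))\,x_1=t(a)\,t(\lambda_s(x_2t(b)))\,x_1=t(a)\,s(\lambda_s(xt(b)))=0,$$
because $xt(b)\in\K'$. The maps $z\mapsto\lambda_s(zy)$, for $y\in E$, are left $R$-linear, and their common kernel is $\K'$. Since $R$ is semisimple, it follows that $\Delta(x)\in\K\otimes_R\K'$. In the same way,
$$s(\lambda_t(x_1y))\,x_2=s(b)\,t(\lambda_t(xs(a)))=0,$$
and so $\Delta(x)\in\K'\otimes_R\K$. These two inclusions give the result.
\end{proof}

\section{Globalization of a Weak Hopf Algebra}\label{glob}

From here on $W$ is cosemisimple, except in Example \ref{sharp}. Let
$$\W=W\amalg_E\K$$
be the coproduct of the algebras $W$ and $\K$ over $E$. We have decompositions of $E$-bimodules $W=E\oplus W'$ and $\K=E\oplus\K'$. By the normal form in a coproduct (see \cite{Ber}), $\W$ is the direct sum of $E$ and of the alternating tensor products over $E$
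$$W',\quad\K',\quad W'\otimes_E\K',\quad\K'\otimes_EW',\quad W'\otimes_E\K'\otimes_EW',\quad\dots$$
We call these summands \emph{reduced words}. In particular, $W$ and $\K$ embed in $\W$.

\begin{lema}\label{coprod}
$\W$ is a Hopf $R$-bialgebroid, whose structure extends those of $W$ and $\K$, and $\sigma$ is a base point of $\W$.
\end{lema}

\begin{proof}
A $\W$-module is an $R$-bimodule with a $W$-module structure and a $\K$-module structure, both extending the bimodule structure. If $V$ and $V'$ have both structures, then so do $V\otimes_RV'$ and $R$. The associativity and unit constraints are linear for both. So $\W$ is a bialgebroid extending $W$ and $\K$.

As $W$ and $\K$ are Hopf, $\Hom_{R^{\op}}(V,V')$ also has both structures, functorially in $V'$. The unit and the counit of the tensor-hom adjunction are linear for both. So the forgetful functor on $\W$-modules preserves inner homs, and $\W$ is Hopf. The conditions for a base point involve only elements of $\K$ acting on $\K$-modules, so they remain true in $\W$.
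\end{proof}

Let $H$ be the centralizer of $s(R)$ and $\sigma$ in $\W$. By Proposition \ref{hopf}, \emph{$H$ is an ordinary Hopf algebra}, and $\W\simeq\End(R)\otimes H$ as algebras.

Let $N$ be the sum of the reduced words that have at least one factor $\K'$. Let $P\colon\W\to W$ be the projection with kernel $N$, and $P_0\colon\W\to E$ the projection with kernel $N\oplus W'$.

\begin{lema}\label{P}
$P$ is a map of $W$-bimodules, $P(\sigma)=1$, and, for all $x\in\W$,
\begin{equation}\label{coP}
P(x_1)\otimes x_2=P(x)_1\otimes P(x)_2=x_1\otimes P(x_2)\qquad\text{in }\W\otimes_R\W.
\end{equation}
The same holds for $P_0$, with $E$ in place of $W$.
\end{lema}

\begin{proof}
A reduced word in $N$ begins with $\K'$ or with $W'\otimes_E\K'$. Since $W\K'=\K'+W'\K'$, it follows that $WN\subseteq N$. Similarly $NW\subseteq N$. Also $P(\sigma)=1$, because $\sigma-1\in\K'$.

We have $\Delta(W')\subseteq W'\otimes_RW'$ by Lemma \ref{Wprime}, and $\Delta(\K')\subseteq\K'\otimes_R\K'$ by Proposition \ref{K2}. Since $\Delta$ is multiplicative, each reduced word $X$ satisfies $\Delta(X)\subseteq X\otimes_RX$. So the three terms of \eqref{coP} vanish for $x\in N$, and they are equal to $\Delta(x)$ for $x\in W$. The proof for $P_0$ is the same.
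\end{proof}

Define
$$\pi\colon H\to W,\qquad\pi(h)=P(h\sigma).$$

\begin{prop}\label{pi}
We have $\pi(1)=1$ and $W=s(R)\pi(H)$. For all $h,g\in H$,
\begin{align}
\pi(h)_1\otimes\pi(h)_2\,\sigma&=\pi(h_{[1]})\otimes h_{[2]}\sigma&&\text{in }W\otimes_R\W\sigma,\label{p0}\\
\pi(h)_1\otimes\pi(h)_2\,\pi(g)&=\pi(h_{[1]})\otimes\pi(h_{[2]}g)&&\text{in }W\otimes_RW,\label{p1}\\
\pi(h)_1\,\pi(g)\otimes\pi(h)_2&=\pi(h_{[1]}g)\otimes\pi(h_{[2]})&&\text{in }W\otimes_RW.\label{p2}
\end{align}
\end{prop}

\begin{proof}
Clearly $\pi(1)=P(\sigma)=1$. For $w\in W$ we have $w=P(w\sigma)$, and $w\sigma\in s(R)H\sigma$ by \eqref{Bsigma}. So $W=s(R)\pi(H)$.

Put $x=h\sigma$, and note that $g\sigma=\sigma g\in\sigma\W$. In the module $\W\otimes_R\W$,
$$x_1\otimes x_2\,g\sigma=h\sigma(1\otimes g\sigma)\overset{\eqref{left}}{=}h(\sigma\otimes g\sigma)\overset{\eqref{coH}}{=}h_{[1]}\sigma\otimes h_{[2]}g\sigma.$$
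Applying $P\otimes\id$ and using \eqref{coP}, we get
$$\pi(h)_1\otimes\pi(h)_2\,g\sigma=\pi(h_{[1]})\otimes h_{[2]}g\sigma.$$
For $g=1$ this is \eqref{p0}. Applying $\id\otimes P$, and using that $P$ is left $W$-linear, we obtain \eqref{p1}. Similarly,
$$x_1\,g\sigma\otimes x_2=h\sigma(g\sigma\otimes1)\overset{\eqref{right}}{=}h(g\sigma\otimes\sigma)\overset{\eqref{coH}}{=}h_{[1]}g\sigma\otimes h_{[2]}\sigma.$$
Applying first $\id\otimes P$ and then $P\otimes\id$ gives \eqref{p2}.
\end{proof}

\begin{prop}\label{coss}
The Hopf algebra $H$ is cosemisimple. In particular, its antipode is bijective.
\end{prop}

\begin{proof}
Put $\pi_0(h)=P_0(h\sigma)\in E$ and $\chi=\tau\circ\pi_0$. The proof of \eqref{p0} applies to $P_0$. It gives, with $y=\pi_0(h)$,
$$y_1\otimes y_2\sigma=\pi_0(h_{[1]})\otimes h_{[2]}\sigma\qquad\text{in }E\otimes_R\W\sigma.$$
Apply the map $z\otimes x\mapsto\sigma s(\lambda_t(z))x$, and note that $\psi\circ\lambda_t=\tau$. By Lemma \ref{inv}, the left hand side becomes $\sigma t(\lambda_t(y))\sigma=\chi(h)\sigma$. The right hand side becomes $\chi(h_{[1]})h_{[2]}\sigma$. Hence $\chi(h_{[1]})h_{[2]}=\chi(h)1$. Since $\chi(1)=\dim R\neq0$, the dual Maschke theorem shows that $H$ is cosemisimple.
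\end{proof}

\section{Partial Smash Product}\label{smash}

Let $A$ be a partial $W$-module algebra. For $h\in H$ and $a\in A$, put
$$h\act a=\pi(h)\cdot a.$$

\begin{prop}\label{action}
The map $\act$ is a partial action of $H$ on $A$. It is symmetric whenever the partial action of $W$ is symmetric.
\end{prop}

\begin{proof}
We have $1\act a=a$. By Lemma \ref{bal}, the identities \eqref{p1} and \eqref{p2} may be substituted in the axioms of Definition \ref{pa}. Using \eqref{p1}, first with $g=1$ and then with arbitrary $g$, we get
\begin{align*}
h\act ab&=(\pi(h)_1\cdot a)(\pi(h)_2\cdot b)=(h_{[1]}\act a)(h_{[2]}\act b),\\
h\act(g\act a)&=(\pi(h)_1\cdot1)(\pi(h)_2\pi(g)\cdot a)=(h_{[1]}\act1)(h_{[2]}g\act a).
\end{align*}
In the symmetric case, \eqref{p2} gives
$$h\act(g\act a)=(\pi(h)_1\pi(g)\cdot a)(\pi(h)_2\cdot1)=(h_{[1]}g\act a)(h_{[2]}\act1).\qedhere$$
\end{proof}

\begin{prop}\label{iso}
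The map $\Theta\colon A\#H\to A\#W$, $a\#h\mapsto a\#\pi(h)$, restricts to an isomorphism of algebras $A\ps H\simeq A\ps W$.
\end{prop}

\begin{proof}
By Lemma \ref{bal} and \eqref{p1},
$$(a\#\pi(h))(b\#\pi(g))=a(\pi(h)_1\cdot b)\#\pi(h)_2\pi(g)=a(h_{[1]}\act b)\#\pi(h_{[2]}g).$$
So $\Theta$ is multiplicative. It sends $1\#1$ to $1\#1$, and it is onto because $W=s(R)\pi(H)$. Hence it maps $A\ps H$ onto $A\ps W$.

For the injectivity, use \eqref{Bsigma} to identify $A\#H$ with $A\otimes_R\W\sigma$, via $a\#h\mapsto a\otimes h\sigma$. Define
$$\Xi\colon A\#W\to A\otimes_R\W\sigma,\qquad a\#w\mapsto a\otimes w\sigma.$$
By Lemma \ref{bal} and \eqref{p0},
\begin{align*}
\Xi\Theta(a\ps h)&=\Xi\big((a\#\pi(h))(1\#1)\big)\\
&=a(\pi(h)_1\cdot1)\otimes\pi(h)_2\sigma\\
&=a(h_{[1]}\act1)\otimes h_{[2]}\sigma\\
&=a\ps h.
\end{align*}
So $\Xi$ is a left inverse of $\Theta$ on $A\ps H$.
\end{proof}

Propositions \ref{pi}, \ref{coss}, \ref{action} and \ref{iso} together give our main result. For its last assertion, take $A=W_L$ and recall that $W_L\#W\simeq W$.

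\begin{teo}\label{main}
Let $W$ be a cosemisimple weak Hopf algebra. There exist a cosemisimple Hopf algebra $H$ and a linear map $\pi\colon H\to W$ with the following properties.
\begin{itemize}
\item[(i)] $\pi(1)=1$ and $\Delta(\pi(h))=\Delta(1)\big(\pi(h_{[1]})\otimes\pi(h_{[2]})\big)$ for all $h\in H$.
\item[(ii)] Every partial $W$-module algebra $A$ is a partial $H$-module algebra via $h\act a=\pi(h)\cdot a$. This action is symmetric if that of $W$ is symmetric, in particular if it is global.
\item[(iii)] For every such $A$, the map $a\ps h\mapsto a\ps\pi(h)$ is an isomorphism of algebras $A\ps H\simeq A\ps W$.
\end{itemize}
In particular, $W\simeq W_L\ps H$ for a symmetric partial action of $H$ on $W_L$, and the comultiplication of $W$ is induced by that of $H$.\qed
\end{teo}

\begin{ex}
Let $W=\Bbbk G$, for a groupoid $G$ with finitely many objects. Then $s=t$, each $R_j$ is $\Bbbk$, and $K=\Bbbk$. So $\K$ is the algebra of the pair groupoid on the objects of $G$, and $\W$ is the algebra of the free product of these two groupoids. The Hopf algebra $H$ is the group algebra of the universal group of $G$. We recover the classical case mentioned in the introduction.
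\end{ex}

\begin{ex}
Suppose that $R=\Bbbk^m$, with primitive idempotents $p_i$ for $i\in\mathbb Z/m$, and that $W_L\cap W_R=\Bbbk$. The algebra of functions on $\mathbb Z/m$, coacting by translations, has the properties listed in Lemma \ref{wang}, so it can be used as $K$. Then $\W\simeq M_m(H)$ is obtained from $W$ by adjoining one element $\gamma$ with the relations
$$\gamma^m=1,\qquad\gamma s(p_i)=s(p_{i+1})\gamma,\qquad\gamma t(p_i)=t(p_{i+1})\gamma,$$
and $\sigma=1+\gamma+\dots+\gamma^{m-1}$.

This example shows how the obstruction given by dimensions is avoided. Let $V$ be a finite dimensional $\W$-module. By Lemma \ref{free}(i), all the row sums of the matrix $(\dim p_iVp_j)$ are equal to $\dim\sigma V$. So, when the $W$-modules form a fusion category, the Frobenius--Perron dimension of $V$ as a $W$-module is an integer. For the Fibonacci category this forces $V$ to be a multiple of the unit object. The other simple object occurs only in infinite dimensional $\W$-modules, and $H$ is not residually finite dimensional.
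\end{ex}

The next example shows that the hypothesis on $W$ is needed, even if $H$ is allowed to be any Hopf algebra.

\begin{ex}\label{sharp}
Let $L$ be a Hopf algebra and $W=L\times\Bbbk$, so that $W_L=\Bbbk\times\Bbbk$. Suppose that a Hopf algebra $H$ and a map $\pi=(\pi',\lambda)$ satisfy (i), and satisfy (ii) and (iii) for $A=W_L$. We claim that $L$ is cosemisimple.

By (i), $\pi'$ is comultiplicative. Put $\lambda'=\varepsilon\circ\pi'$. The algebra $W_L\ps H$ is the product of the algebras
$$H'=\{\lambda'(h_{[1]})h_{[2]}\mid h\in H\}\qquad\text{and}\qquad H''=\{\lambda(h_{[1]})h_{[2]}\mid h\in H\}.$$
By (iii), the maps $\pi'\colon H'\to L$ and $\lambda\colon H''\to\Bbbk$ are bijective. The second fact says that $\lambda$ is a normalized integral on $H$, and such an integral is two-sided.

Put $\mu=\lambda\circ(\pi'|_{H'})^{-1}$. Since $\pi'(h)=\pi'(\lambda'(h_{[1]})h_{[2]})$, we get $\mu(\pi'(h))=\lambda'(h_{[1]})\lambda(h_{[2]})=\lambda(h)$. So, for $l=\pi'(h)$,
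$$l_{[1]}\mu(l_{[2]})=\pi'(h_{[1]})\lambda(h_{[2]})=\mu(l)1.$$
Thus $\mu$ is a normalized integral on $L$, which proves the claim. In particular, no such $H$ exists when $L$ is Sweedler's Hopf algebra.
\end{ex}

\section{A Morita Context and Partial Representations}\label{morita}

In \cite{CPQS}, a partial action of $W$ is globalized to an action of $W$ itself. Theorem \ref{main} allows us to globalize it to an action of an ordinary Hopf algebra. This gives information even when the action of $W$ is already global.

\begin{coro}
Let $A$ be a $W$-module algebra or, more generally, a symmetric partial $W$-module algebra. There is an $H$-module algebra $B$, not necessarily unital, which contains $A$ as an ideal and is such that $A\ps W$ and $B\#H$ are related by a Morita context with both maps surjective.
\end{coro}

\begin{proof}
Let $B$ be the standard globalization of the symmetric partial $H$-module algebra $A$. It contains $A$ as an ideal \cite[Proposition 5.4]{CPQS}. The antipode of $H$ is bijective, so \cite[Theorem 7.6]{CPQS} gives a surjective Morita context between $A\ps H$ and $B\#H$ (see also \cite{AB}). Finally, $A\ps H\simeq A\ps W$.
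\end{proof}

We recall some facts from \cite{ABV}. Partial representations of $H$ are the modules over an algebra $H_{par}$, generated by symbols $[h]$ for $h\in H$. For a symmetric partial action on $A$, the rule $[h]\mapsto1\ps h$ defines an algebra map $H_{par}\to A\ps H$. The elements $\varepsilon_h=[h_{[1]}][S(h_{[2]})]$ generate a subalgebra $A_{par}$. Each $H_{par}$-module is an $A_{par}$-bimodule, on which $\varepsilon_h$ acts from the right as $[h_{[2]}][S^{-1}(h_{[1]})]$. The tensor product of partial representations is $\otimes_{A_{par}}$, with $[h]$ acting as $[h_{[1]}]\otimes[h_{[2]}]$.

\begin{teo}\label{rep}
Suppose that $W_L\cap W_R=\Bbbk$ and $W\ne W_LW_R$. Then $[h]\mapsto\pi(h)$ defines a surjective algebra map $H_{par}\to W$. It identifies the category of $W$-modules with a full subcategory of the category of partial representations of $H$, and this identification preserves tensor products.
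\end{teo}

\begin{proof}
The algebra map exists because $W\simeq R\ps H$. We first show that $H\act1=\El(\pi(H))$ is all of $R$.

Let $w\in W'$. Then $\sigma w\sigma\in\sigma\W\sigma=H\sigma$. Since $\sigma-1\in\K'$, we also have $\sigma w\sigma-w\in N$. Hence $w=P(\sigma w\sigma)\in\pi(H)$, and it is enough to prove that $J=\El(W')$ equals $R$.

As $W'$ is an $E$-bimodule, $J$ is an ideal of $R$. It is nonzero, because $W'\ne0$ and $w=\El(w_1)w_2$. Let $z$ be its unit. The identity $\Delta(\El(w))=w_1S(w_3)\otimes\El(w_2)$ shows that $\Delta(J)\subseteq W\otimes J$. Therefore $\Delta(z)(1\otimes(1-z))=0$. In $W\otimes_RW$ this reads
$$0=s(z)\otimes s(1-z)=t(1-z)s(z)\otimes1,$$
so $t(1-z)s(z)=0$. By Lemma \ref{E}, $E\simeq R\otimes R^{\op}$. Hence $z=1$ and $J=R$.

Applying the counit $\El$ to the first factor of \eqref{p1} and to the second factor of \eqref{p2}, we get
$$\pi(h)\pi(g)=s(h_{[1]}\act1)\,\pi(h_{[2]}g)=t(h_{[2]}\act1)\,\pi(h_{[1]}g).$$
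It follows that
$$\pi(h_{[1]})\pi(S(h_{[2]}))=s(h\act1),\qquad\pi(h_{[2]})\pi(S^{-1}(h_{[1]}))=t(h\act1).$$
So the image of $H_{par}$ contains $s(R)\pi(H)=W$, and the restriction functor is fully faithful. The same formulas show that $V\otimes_{A_{par}}V'=V\otimes_RV'$ for all $W$-modules $V$ and $V'$. The two actions of $[h]$ on this space agree by Theorem \ref{main}(i).
\end{proof}

\begin{coro}
For every fusion category $\mathcal C$ there are a cosemisimple Hopf algebra $H$ and a symmetric partial action of $H$ on some $\Bbbk^m$ such that $\mathcal C$ is equivalent to the category of finite dimensional $\Bbbk^m\ps H$-modules. Moreover, $\mathcal C$ embeds as a full subcategory of the partial representations of $H$, compatibly with tensor products.
\end{coro}

\begin{proof}
For the category of vector spaces take $H=\Bbbk$. Otherwise, let $W$ be Hayashi's canonical weak Hopf algebra of $\mathcal C$ \cite{Hay}. It has base $\Bbbk^m$, and its finite dimensional modules form a category equivalent to $\mathcal C$. Its finite dimensional comodules form the dual of $\mathcal C$ with respect to the regular module category, which is again a nontrivial fusion category (see \cite[Section 2]{ENO}). So $W$ is cosemisimple, $W_L\cap W_R=\Bbbk$ and $W\neq W_LW_R$. Now apply Theorems \ref{main} and \ref{rep}.
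\end{proof}

\end{document}
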